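\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\check C}
\newcommand{\DelL}{\Delta_L}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bi}{\mathsf b}
\newcommand{\de}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Persistence diagrams in the sparse regime]{A short proof of the limit theorems for persistence diagrams in the sparse regime}
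\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Persistence diagram, \v{C}ech complex, Poisson approximation, strong law of large numbers}

\begin{abstract}
We give a short proof of Owada's three limit theorems for the $k$th persistence diagram of the \v{C}ech filtration over $n$ iid points in $\R^d$, observed at a scale $r_n$ with $nr_n^d\to0$. According as $\rho_n=n^{k+2}r_n^{d(k+1)}$ tends to a positive constant, to infinity, or to zero, these are a Poisson limit theorem, a strong law of large numbers, and a limit theorem in the $\M_0$-topology. We derive all three from one total variation bound, proved by an elementary replacement argument. For the strong law, we observe that either this bound or the bound from Chebyshev's inequality is polynomially small in $n$. Neither Poissonization nor a concentration inequality for $U$-statistics is needed. The proof also weakens the growth condition in the strong law from $\rho_n=\Omega((\log n)^\gamma)$, $\gamma>0$, to $\rho_n/\log\log n\to\infty$, which is sharp.
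\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the persistence diagram of a sparse random point cloud. Such a diagram records when holes appear and disappear as balls grow around the points; see \cite{EH,ZC}. For the smallest example, place balls of diameter $t$ at the vertices of an acute triangle. A loop appears when $t$ reaches the length of the longest side, and it is filled when $t$ reaches the diameter of the circumcircle. These two times form one point of the diagram. In a sparse cloud, almost all of the diagram comes from isolated configurations of this minimal kind.

\begin{definition}
For a finite set $\X\subset\R^d$ and $t\ge0$, the \emph{\v{C}ech complex} $\C(\X,t)$ consists of those nonempty subsets of $\X$ that fit in a closed ball of radius $t/2$.
\end{definition}

Let $X_1,X_2,\dots$ be iid points in $\R^d$ with density $f$, and put $\X_n=\{X_1,\dots,X_n\}$. Fix $k\ge1$ and scales $r_n>0$, and let $\xi_{k,n}$ be the $k$th persistence diagram of the filtration $\big(\C(r_n^{-1}\X_n,t),\,t\ge0\big)$. Write
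\begin{equation}\label{e:rho}
\ep_n=nr_n^d,\qquad \rho_n=n^{k+2}r_n^{d(k+1)}=n\ep_n^{k+1}.
\end{equation}
The \emph{sparse regime} is the case $\ep_n\to0$.

Betti numbers in this regime were studied by Kahle \cite{Kahle}, Kahle and Meckes \cite{KM}, and Owada and Thomas \cite{OT}. For whole diagrams, Hiraoka, Shirai and Trinh \cite{HST} proved a strong law in the thermodynamic regime. Owada \cite{Owada} then determined the behavior of $\xi_{k,n}$ in the sparse regime, in the three cases
$$
\rho_n\to c\in(0,\infty),\qquad \rho_n\to\infty,\qquad \rho_n\to0,
$$
which he calls the Poisson, divergence and vanishing regimes. Later work on minimal clusters includes the rare-event limits of \cite{OwadaU}, the large deviations of Hirsch and Owada \cite{HO}, and the moderate deviations and laws of the iterated logarithm of Sakihara and Tsunoda \cite{ST}. The last two papers treat uniformly distributed points. We know of no proof of the three theorems in their full generality other than the original one.

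That proof uses a different method in each case. The Poisson limit passes through persistent Betti numbers and a theorem of Decreusefond, Schulte and Th\"ale \cite{DST}. The strong law uses Poissonization, the concentration inequalities of Bachmann and Reitzner \cite{BR}, and an almost sure de-Poissonization. The vanishing case verifies a criterion of Hult and Samorodnitsky \cite{HS} through a sequence of error estimates.

We use one estimate for all three. Let $\eta_{k,n}$ be the sum of the diagrams of all $(k+2)$-point subsets of $r_n^{-1}\X_n$. For bounded birth times, $\xi_{k,n}$ and $\eta_{k,n}$ are both within total variation distance $O(\rho_n\ep_n)$ of a Poisson process. This settles the Poisson and vanishing regimes. In the divergence regime $\rho_n\ep_n$ need not be small, and the bound $O(\rho_n^{-1})$ from Chebyshev's inequality may decay too slowly for the Borel--Cantelli lemma. However, \eqref{e:rho} gives $(\rho_n^{-1})^{k+2}(\rho_n\ep_n)^{k+1}=n^{-1}$, and therefore
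\begin{equation}\label{e:min}
\min\{\rho_n^{-1},\ \rho_n\ep_n\}\le n^{-1/(2k+3)}.
\end{equation}
So for every $n$ one of the two elementary bounds is good enough. This is the main observation of the paper.

The other ingredients have well-known sources. The reduction to components with $k+2$ points goes back to \cite{Kahle,KM}, and our Lemma \ref{l:top} is a version for measures of \cite[Lemma 4.1]{Owada}. Poisson limits for $U$-statistics go back to Silverman and Brown \cite{SB}. Bounds like Proposition \ref{p:Poisson} are known from the Chen--Stein method \cite{AGG,BB,DST}, which has been applied to \v{C}ech complexes in \cite{KM,OB}. We claim no novelty for that bound, and prove it directly by Lindeberg's replacement method \cite{Lindeberg} and Le Cam's coupling \cite{LeCam}. Monotone interpolation along a subsequence is used as in \cite[Chapter 3]{Penrose} and \cite{Owada}.

Section \ref{s:setup} fixes notation and Section \ref{s:main} states the three theorems. Section \ref{s:proof} contains their complete proofs. The Appendix shows that our growth condition is sharp, and is not needed for the theorems.

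We assume throughout that $\ep_n\to0$ and that $f$ is bounded. The a.e.\ continuity of $f$ assumed in \cite{Owada} is not required. No result of \cite{Owada} is used in the proofs.

\section{Setup}\label{s:setup}

Let $\DelL=\{(x,y):0\le x<y\le\infty\}$, with the topology inherited from $[0,\infty)\times[0,\infty]$. We write $M_+(\DelL)$ and $M_p(\DelL)$ for the Radon measures and the Radon point measures on $\DelL$, with the vague topology. The nonnegative continuous functions with compact support form $C_K^+(\DelL)$, and $\nu(\phi)=\int\phi\,d\nu$. A Poisson process with mean measure $\nu$ is denoted by $\Pi_\nu$. We use the standard criterion for weak convergence \cite[Proposition 3.19]{Resnick}: point processes satisfy $\zeta_n\Rightarrow\zeta$ in $M_p(\DelL)$ if and only if $\E e^{-\zeta_n(\phi)}\to\E e^{-\zeta(\phi)}$ for all $\phi\in C_K^+(\DelL)$.

Every compact subset of $\DelL$ lies in one of the windows
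$$
W_T=\{(x,y)\in\DelL:x\le T\},\qquad 0<T<\infty.
$$
For a signed measure $\nu$, let $\|\nu\|_T=|\nu|(W_T)$. For point processes $\zeta,\zeta'$, let
$$
d_T(\zeta,\zeta')=\sup_F\big|\E F(\zeta|_{W_T})-\E F(\zeta'|_{W_T})\big|,
$$
where $F$ ranges over measurable functions with values in $[0,1]$.

Homology has coefficients in a fixed field. For a finite set $\X$, the persistence module $\big(H_k(\C(\X,t))\big)_{t\ge0}$ decomposes uniquely into intervals $[b_i,d_i)$; see \cite{EH,ZC}. Its diagram is $\xi_\X=\sum_i\delta_{(b_i,d_i)}$, so that $\xi_{k,n}=\xi_{r_n^{-1}\X_n}$. When simplices are inserted one at a time, only a $k$-simplex can start an interval, and it starts at most one. Hence $\xi_\X(W_T)$ is at most the number of $k$-simplices of $\C(\X,T)$.

A set with at most $k+1$ points has an empty diagram. If $|\Y|=k+2$, the only possible $k$-cycle, up to scalars, is the boundary of the simplex $\Y$. Let $\bi(\Y)$ be the first time at which all $k$-faces of $\Y$ are present, and $\de(\Y)$ the first time at which $\Y$ itself is present. Then
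\begin{equation}\label{e:small}
\xi_\Y=\one\{\bi(\Y)<\de(\Y)\}\,\delta_{(\bi(\Y),\de(\Y))},\qquad \diam\Y\le\bi(\Y)\le\de(\Y)\le2\diam\Y.
\end{equation}
The first inequality holds because every edge lies in a $k$-face. The last holds because $\Y$ lies in the ball of radius $\diam\Y$ about any of its points.

All three limits are described by the measure
\begin{equation}\label{e:mu}
\mu_k(A)=C_k\,\lambda\big\{\by\in(\R^d)^{k+1}:(\bi(0,\by),\de(0,\by))\in A\big\},\qquad C_k=\frac{\int f^{k+2}}{(k+2)!},
\end{equation}
where $A\subset\DelL$ is Borel and $\lambda$ is Lebesgue measure. By \eqref{e:small}, $\mu_k(W_T)<\infty$. By scaling,
\begin{equation}\label{e:scale}
\mu_k(\theta A)=\theta^{d(k+1)}\mu_k(A),\qquad\theta>0.
\end{equation}

To compare with \cite{Owada}, let $h_t=\one\{\bi\le t<\de\}$. For $s\le t\le u\le v\le\infty$ with $t<\infty$,
\begin{equation}\label{e:H}
H_{s,t,u,v}:=h_th_u-h_th_v-h_sh_u+h_sh_v=\one\{s<\bi\le t,\ u<\de\le v\}.
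\end{equation}
Thus $\mu_k\big((s,t]\times(u,v]\big)=C_k\int H_{s,t,u,v}(0,\by)\,d\by$ for every such rectangle, which is the formula given there. Since $\bi>0$ a.e., the interval $(0,t]$ may be replaced by $[0,t]$.

\section{Main results}\label{s:main}

The following three theorems contain Theorems 3.1, 3.2 and 3.3 of \cite{Owada}, respectively. Numbering refers to the arXiv version of that paper.

\subsection{Poisson regime}

\begin{theorem}\label{t:Poisson}
If $\rho_n\to c\in(0,\infty)$, then $d_T(\xi_{k,n},\Pi_{c\mu_k})\to0$ for every $T$. In particular, $\xi_{k,n}\Rightarrow\Pi_{c\mu_k}$ in $M_p(\DelL)$.
\end{theorem}

In \cite{Owada} the limit is written $c\zeta_k$, and the proof is given for $c=1$. The process $\zeta_k$ is defined there by integrating the functions $H_{s,t,u,v}(0,\cdot)$ against a Poisson process with mean measure $C_k\lambda$. By \eqref{e:H}, it has the law of $\Pi_{\mu_k}$. For $c\ne1$, the factor $c$ must be understood to multiply the mean measure, rather than the masses of the atoms.

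\subsection{Divergence regime}

\begin{theorem}\label{t:divergence}
For every $T$, we have $\|\rho_n^{-1}\E\xi_{k,n}-\mu_k\|_T\to0$. In particular, $\rho_n^{-1}\E\xi_{k,n}\to\mu_k$ vaguely. Suppose in addition that
\begin{gather}
\rho_n/\log\log n\to\infty,\label{e:growth}\\
r_m/r_n\to1\quad\text{whenever } m,n\to\infty\text{ and }m/n\to1.\label{e:regular}
\end{gather}
Then $\rho_n^{-1}\xi_{k,n}\to\mu_k$ in $M_+(\DelL)$ almost surely.
\end{theorem}

The hypotheses in \cite{Owada} are that $\rho_n=\Omega((\log n)^\gamma)$ for some $\gamma>0$, and that $r_{\lfloor an\rfloor}/r_n\to a^\beta$ for some $\beta<0$ and all $a>0$. The first implies \eqref{e:growth}. In the second, the convergence is automatically uniform for $a$ in compact subsets of $(0,\infty)$ \cite[Theorems 1.9.5 and 1.5.2]{BGT}, which gives \eqref{e:regular}.

\subsection{Vanishing regime}

Let $\emptyset$ denote the null measure. The space $\M_0$ of Hult and Lindskog \cite{HL} consists of the Borel measures on $M_p(\DelL)$ that are finite outside each neighborhood of $\emptyset$, with mass at $\emptyset$ disregarded. Convergence in $\M_0$ means convergence of the integrals of all bounded continuous functions that vanish near $\emptyset$.

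\begin{theorem}\label{t:vanishing}
If $\rho_n\to0$, then
$$
\rho_n^{-1}\,\P(\xi_{k,n}\in\cdot\,)\to\mu_k\{z\in\DelL:\delta_z\in\cdot\,\}\quad\text{in }\M_0.
$$
\end{theorem}

By \eqref{e:mu}, the limit equals $C_k\lambda\{\by:\delta_{(\bi(0,\by),\de(0,\by))}\in\cdot\,\}$, as in \cite{Owada}. Here a configuration with no cycle contributes only to $\emptyset$.

\section{Proof}\label{s:proof}

We take $n$ so large that $\ep_n\le1$. The letter $C$ denotes positive constants that do not depend on $n$. For $I\subset\{1,\dots,n\}$, put $\Y_I=\{r_n^{-1}X_i:i\in I\}$, and define
$$
\eta_{k,n}=\sum_{|I|=k+2}\xi_{\Y_I},\qquad \nu_n=\E\eta_{k,n},\qquad L_n(R)=\sum_{|I|=k+3}\one\{\diam\Y_I\le R\}.
$$
The first lemma is deterministic and contains all of the topology.

\begin{lemma}\label{l:top}
For every $T$, we have $\|\xi_{k,n}-\eta_{k,n}\|_T\le2^{k+3}L_n(5T)$.
\end{lemma}

\begin{proof}
Join two points of $r_n^{-1}\X_n$ if their distance is at most $2T$. Call a component of this graph \emph{small} if it has at most $k+2$ points, and \emph{large} otherwise. Let $\sigma$ be the sum of $\xi_\Z|_{W_T}$ over the small components $\Z$.

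Up to time $2T$, the filtration is the disjoint union of the filtrations of the components. So the intervals of $\xi_{k,n}$ born by time $T$ correspond bijectively to those of the components, with the same birth times, and with the same death times whenever these are at most $2T$. By \eqref{e:small}, an interval of a small component that is born by time $T$ dies by time $2T$. Hence $\xi_{k,n}|_{W_T}-\sigma$ is a nonnegative measure. Its mass is at most the number of $(k+1)$-point sets of diameter at most $T$ in large components.

A $(k+2)$-point set that contributes to $\eta_{k,n}|_{W_T}$ has diameter at most $T$. It is therefore a small component or a subset of a large one. Hence $\eta_{k,n}|_{W_T}-\sigma$ is also nonnegative, and its mass is at most the number of $(k+2)$-point sets of diameter at most $T$ in large components.

Each set just counted can be enlarged to $k+3$ points by adding one or two vertices of its component, each adjacent to a vertex already present. The enlarged set has diameter at most $5T$, and it has $2^{k+3}$ subsets.
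\end{proof}

For index sets of equal size, write $I\sim J$ if $I\ne J$ and $I\cap J\ne\emptyset$.

\begin{lemma}\label{l:count}
Fix $\ell\ge2$ and $R>0$. For each $I$ with $|I|=\ell$, let $A_I$ be an event that is determined by $\Y_I$ and implies $\diam\Y_I\le R$. Then $U=\sum_I\one_{A_I}$ satisfies
$$
\E U\le Cn\ep_n^{\ell-1},\qquad \sum_{I\sim J}\P(A_I\cap A_J)\le Cn\ep_n^{\ell},\qquad \Var U\le Cn\ep_n^{\ell-1}.
$$
In particular, $\E L_n(R)$ and $\Var L_n(R)$ are at most $C\rho_n\ep_n$.
\end{lemma}

\begin{proof}
Since $f$ is bounded, conditioning on one point shows that $\P(\diam\Y_K\le2R)\le Cr_n^{d(j-1)}$ for an index set $K$ of fixed size $j$. Taking $j=\ell$ gives the first bound. If $I\sim J$, then $A_I\cap A_J$ implies $\diam\Y_{I\cup J}\le2R$, and $j=|I\cup J|$ lies between $\ell+1$ and $2\ell-1$. For each $j$ there are at most $Cn^j$ such pairs. They contribute at most $Cn\ep_n^{j-1}$, which gives the second bound. Events with disjoint index sets are independent, so $\Var U\le\E U+\sum_{I\sim J}\P(A_I\cap A_J)$.
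\end{proof}

\begin{lemma}\label{l:mean}
For every $T$, we have $\|\rho_n^{-1}\nu_n-\mu_k\|_T\to0$.
\end{lemma}

\begin{proof}
Let $g(\bz)=\int f(x)\prod_{i=1}^{k+1}f(x+z_i)\,dx$. The substitution $(x,x+r_ny_1,\dots,x+r_ny_{k+1})$ gives, for Borel $A\subset W_T$,
$$
\rho_n^{-1}\nu_n(A)=n^{-(k+2)}\binom n{k+2}\int\one\big\{(\bi(0,\by),\de(0,\by))\in A\big\}\,g(r_n\by)\,d\by.
$$
The integrand vanishes unless $|y_i|\le T$ for all $i$. On this bounded set $g(r_n\by)\to g(0)=\int f^{k+2}$ uniformly, because
$$
|g(\bz)-g(0)|\le\|f\|_\infty^{k+1}\sum_i\|f(\cdot+z_i)-f\|_{L^1}
$$
and translation is continuous in $L^1$. The convergence to $\mu_k(A)$ is therefore uniform in $A$.
\end{proof}

We now prove the estimate common to the three regimes.

\begin{proposition}\label{p:Poisson}
For every $T$,
\begin{align}
d_T(\eta_{k,n},\Pi_{\nu_n})&\le C\rho_n\ep_n,\label{e:TV1}\\
d_T(\xi_{k,n},\Pi_{\rho_n\mu_k})&=o(\rho_n).\label{e:TV2}
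\end{align}
\end{proposition}

\begin{proof}
For $|I|=k+2$, let $V_I=\xi_{\Y_I}|_{W_T}$. This measure has at most one point, and $p:=\P(V_I\ne0)\le Cr_n^{d(k+1)}$. Let $V_I^*$ be Poisson processes with mean measures $\E V_I$, independent of one another and of the sample. Their sum has the law of $\Pi_{\nu_n}|_{W_T}$. Both $V_I$ and $V_I^*$ consist of a random number of iid points with the same distribution, the number being Bernoulli or Poisson with mean $p$. Hence $d_T(V_I,V_I^*)\le p(1-e^{-p})\le p^2$.

Order the index sets linearly, and put
$$
S_I=\sum_{J<I}V_J+\sum_{J>I}V_J^*,\qquad S_I'=\sum_{J<I,\ J\cap I=\emptyset}V_J+\sum_{J>I}V_J^*.
$$
For measurable $F$ with values in $[0,1]$, telescoping gives
\begin{equation}\label{e:telescope}
\E F\Big(\sum_IV_I\Big)-\E F\Big(\sum_IV_I^*\Big)=\sum_I\E\big[F(S_I+V_I)-F(S_I+V_I^*)\big].
\end{equation}
Set $D_I(w)=F(S_I+w)-F(S_I)-F(S_I'+w)+F(S_I')$. The $I$th summand on the right equals
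$$
\E\big[F(S_I'+V_I)-F(S_I'+V_I^*)\big]+\E D_I(V_I)-\E D_I(V_I^*).
$$
The first term is at most $p^2$ in absolute value, since $S_I'$ is independent of $(V_I,V_I^*)$. Also $|D_I(w)|\le2$, and $D_I(w)=0$ unless $w\ne0$ and $V_J\ne0$ for some $J\sim I$. Thus \eqref{e:telescope} is bounded in absolute value by
$$
\sum_Ip^2+2\sum_{I\sim J}\big(\P(V_I\ne0,\,V_J\ne0)+p^2\big)\le Cn\ep_n^{k+2}+Cn^{2k+3}p^2\le C\rho_n\ep_n.
$$
Here we used Lemma \ref{l:count} and $n^{2k+3}p^2\le Cn\ep_n^{2k+2}$. This proves \eqref{e:TV1}.

By Lemmas \ref{l:top} and \ref{l:count}, $d_T(\xi_{k,n},\eta_{k,n})\le\P(L_n(5T)\ge1)\le C\rho_n\ep_n$. Moreover,
\begin{equation}\label{e:twoPoisson}
d_T(\Pi_\nu,\Pi_{\nu'})\le\|\nu-\nu'\|_T,
\end{equation}
as one sees by building both processes from a common $\Pi_{\nu\wedge\nu'}$ and independent remainders. Now \eqref{e:TV2} follows from \eqref{e:TV1}, Lemma \ref{l:mean}, and $\ep_n\to0$.
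\end{proof}

\subsection{Proof of Theorem \ref{t:Poisson}}

By \eqref{e:TV2} and \eqref{e:twoPoisson},
$$
d_T(\xi_{k,n},\Pi_{c\mu_k})\le o(\rho_n)+|\rho_n-c|\,\mu_k(W_T)\to0.
$$
Each $\phi\in C_K^+(\DelL)$ is supported in some $W_T$, so the Laplace functionals converge. \qed

\subsection{Proof of Theorem \ref{t:divergence}}

Lemmas \ref{l:top} and \ref{l:count} give $\|\E\xi_{k,n}-\nu_n\|_T\le C\rho_n\ep_n$. The first assertion then follows from Lemma \ref{l:mean}.

Assume now \eqref{e:growth} and \eqref{e:regular}, and take $n$ so large that $\rho_n\ge1$. Fix $T,R,\delta>0$ and a Borel set $A\subset W_T$. We bound
$$
q_n=\P\big(|\eta_{k,n}(A)-\nu_n(A)|>\delta\rho_n\big)
$$
in two ways. Chebyshev's inequality and Lemma \ref{l:count} give $q_n\le C\rho_n^{-1}$. On the other hand, a Poisson variable $Z$ with mean $\alpha$ satisfies the Chernoff bound $\P(|Z-\alpha|>x)\le2\exp\{-x^2/(2\alpha+2x)\}$ for $x>0$. Since $\nu_n(A)\le C\rho_n$, \eqref{e:TV1} gives $q_n\le2e^{-\rho_n/C}+C\rho_n\ep_n$. Taking the better bound and using \eqref{e:min}, we obtain
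\begin{equation}\label{e:tail}
q_n\le2e^{-\rho_n/C}+Cn^{-1/(2k+3)}.
\end{equation}
For $L_n(R)$, Chebyshev's inequality is enough. As $\ep_n\le1\le\rho_n$,
\begin{equation}\label{e:tailL}
\P\big(|L_n(R)-\E L_n(R)|>\delta\rho_n\big)\le\frac{C\ep_n}{\rho_n}\le C\min\{\rho_n^{-1},\rho_n\ep_n\}\le Cn^{-1/(2k+3)}.
\end{equation}

Let $n_j=\lfloor e^{\sqrt j}\rfloor$. By \eqref{e:growth}, $\rho_{n_j}/\log j\to\infty$, so both \eqref{e:tail} and \eqref{e:tailL} are summable along $(n_j)$. The Borel--Cantelli lemma, together with Lemmas \ref{l:count} and \ref{l:mean}, yields
\begin{equation}\label{e:subseq}
\rho_{n_j}^{-1}\eta_{k,n_j}(A)\to\mu_k(A),\qquad \rho_{n_j}^{-1}L_{n_j}(R)\to0\qquad\text{a.s.}
\end{equation}

To pass to the full sequence, let $Q=\DelL\cap([0,s]\times[0,t])$ with $s,t>0$. Then $\eta_{k,n}(Q)$ counts the $(k+2)$-point sets $\Y\subset\X_n$ with
$$
\bi(\Y)<\de(\Y),\qquad\bi(\Y)\le r_ns,\qquad\de(\Y)\le r_nt.
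$$
This count increases with the sample and with the radius, as does the count $L_n(R)$. Since $n_{j+1}/n_j\to1$, condition \eqref{e:regular} shows that $r_n$ is asymptotic to both $r_{n_j}$ and $r_{n_{j+1}}$, uniformly for $n_j\le n\le n_{j+1}$. The same is then true of $\rho_n$. For fixed $\theta>1$, all large $j$, and all such $n$, we therefore have
$$
\eta_{k,n_j}(\theta^{-1}Q)\le\eta_{k,n}(Q)\le\eta_{k,n_{j+1}}(\theta Q),\qquad L_n(R)\le L_{n_{j+1}}(\theta R).
$$
Divide by $\rho_n$, apply \eqref{e:subseq} and \eqref{e:scale}, and let $\theta\downarrow1$ along a sequence. Almost surely, for all positive rational $s,t,R$ at once,
\begin{equation}\label{e:full}
\rho_n^{-1}\eta_{k,n}(Q)\to\mu_k(Q),\qquad\rho_n^{-1}L_n(R)\to0.
\end{equation}

On this event, take $\phi\in C_K^+(\DelL)$, supported in $W_T$ with $T$ an integer, and extend it by zero to the quadrant. By \eqref{e:small}, the restrictions of $\eta_{k,n}$ and $\mu_k$ to $W_T$ are carried by $(0,T]\times(0,2T]$. There $\phi$ is a uniform limit of step functions on rational grids, so \eqref{e:full} gives $\rho_n^{-1}\eta_{k,n}(\phi)\to\mu_k(\phi)$. By Lemma \ref{l:top} and \eqref{e:full}, $\rho_n^{-1}\xi_{k,n}(\phi)$ has the same limit. \qed

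\subsection{Proof of Theorem \ref{t:vanishing}}

A basic vague neighborhood of $\emptyset$ involves finitely many compactly supported functions. It therefore contains $\{\xi:\xi(W_S)=0\}$ for some $S$. Since $\mu_k(W_S)<\infty$, the proposed limit belongs to $\M_0$. It also suffices to prove, for each $S$, the weak convergence $\Lambda_n\Rightarrow\Lambda$ of the finite measures
$$
\Lambda_n=\rho_n^{-1}\P\big(\xi_{k,n}\in\cdot\,,\ \xi_{k,n}(W_S)>0\big),\qquad\Lambda=\mu_k\{z\in W_S:\delta_z\in\cdot\,\}.
$$

Let $\phi\in C_K^+(\DelL)$ be supported in $W_T$ with $T\ge S$. The function $G(\xi)=e^{-\xi(\phi)}\one\{\xi(W_S)>0\}$ depends only on $\xi|_{W_T}$, and $G(\emptyset)=0$. The process $\Pi_{\rho_n\mu_k}$ has two or more points in $W_T$ with probability $O(\rho_n^2)$. Hence \eqref{e:TV2} gives
$$
\rho_n^{-1}\E G(\xi_{k,n})=\rho_n^{-1}\E G(\Pi_{\rho_n\mu_k})+o(1)=e^{-\rho_n\mu_k(W_T)}\int_{W_S}e^{-\phi}\,d\mu_k+o(1).
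$$
Thus the Laplace functional of $\Lambda_n$ converges to that of $\Lambda$. Taking $\phi=0$ shows that the total masses converge. If $\Lambda=0$, this already proves the claim. Otherwise, normalize to probability measures and apply the criterion of Section \ref{s:setup}. \qed

\section{Appendix}

Condition \eqref{e:growth} cannot be relaxed to $\rho_n=\Omega(\log\log n)$, even for regularly varying radii.

\begin{proposition}
Suppose that $k<d$ and $\rho_n/\log\log n\to a\in(0,\infty)$. Then, almost surely, $\rho_n^{-1}\xi_{k,n}$ does not converge vaguely to $\mu_k$.
\end{proposition}

\begin{proof}
The vertices of a regular $(k+1)$-simplex satisfy $\bi<\de$, and $\bi,\de$ are continuous. Hence $\mu_k\ne0$. By \eqref{e:scale}, there is a compact set $K$ for which $\kappa=\mu_k(K)$ satisfies $0<2(k+4)a\kappa<1$. Choose $T$ with $K\subset W_T$.

Let $U_j$ count the $(k+2)$-point subsets of $\{r_{2^j}^{-1}X_i:2^{j-1}<i\le2^j\}$ whose birth--death pair lies in $K$. These variables are independent. Apply \eqref{e:TV1} and Lemma \ref{l:mean} to the radii $(r_{2n})$. They show that $U_j$ is within total variation distance $C\rho_{2^j}\ep_{2^j}$ of a Poisson variable $Z_j$ with mean $\alpha_j\sim2^{-(k+2)}\kappa\rho_{2^j}$. These distances are summable by \eqref{e:rho}.

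Put $m_j=\lceil2\kappa\rho_{2^j}\rceil\sim2a\kappa\log j$. Since $\alpha_j/m_j\to2^{-(k+3)}$, for large $j$ we have
$$
\P(Z_j=m_j)\ge e^{-\alpha_j}(\alpha_j/m_j)^{m_j}\ge e^{-(k+4)m_j}\ge1/j.
$$
By the second Borel--Cantelli lemma, $U_j\ge m_j$ infinitely often, almost surely. Also $\sum_j\E L_{2^j}(5T)<\infty$, so Lemma \ref{l:top} gives $\xi_{k,2^j}(K)=\eta_{k,2^j}(K)\ge U_j$ for all large $j$, almost surely. Therefore $\limsup_n\rho_n^{-1}\xi_{k,n}(K)\ge2\mu_k(K)$. As $K$ is compact, this rules out vague convergence to $\mu_k$.
\end{proof}

\end{document}
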